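\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{kuranishi}{Kuranishi's Theorem}

\begin{document}

\title{A Short Proof of the Stability of\\ Abelian Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=\Gamma\bs G$ be a nilmanifold with an abelian complex structure. We give
a short proof of the theorem of Console, Fino and Poon that the Kuranishi
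family of $M$ consists of invariant complex structures. The point is that
invariant vector fields, taken in the order of the ascending central series,
act on harmonic forms by operators which are both normal and nilpotent, and
hence zero. No fibration, spectral sequence or duality theorem is needed.
\end{abstract}

\noindent AMS Subject Classification: 32G05; 53C15, 53C56, 22E25

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, and
let $\Gamma$ be a discrete co-compact subgroup. A tensor on the nilmanifold
$M=\Gamma\bs G$ is called invariant if its lift to $G$ is left-invariant. An
invariant complex structure is abelian if its invariant $(1,0)$-vector fields
commute with each other \cite{BDM}.

Maclaughlin, Pedersen, Poon and Salamon \cite{MPPS} showed that, when $G$ is
2-step nilpotent, small deformations of such a structure are again invariant.
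Console, Fino and Poon \cite{CFP} removed the restriction on the step. The
purpose of this note is to give a simpler proof of their result.

\begin{maintheorem}
Let $J$ be an abelian invariant complex structure on a nilmanifold
$M=\Gamma\bs G$, of any step. Then $(M,J)$ has a locally complete family of
deformations in which every complex structure is invariant.
\end{maintheorem}

The difficulty is to show that the cohomology of the holomorphic tangent sheaf
$\Theta_M$ is represented by invariant forms. In \cite{CFP} this is done with a
tower of holomorphic torus fibrations, Leray spectral sequences and an analysis
of coboundary maps. Rollenske \cite[Theorem~2.6]{Rol} used Serre duality, on
$M$ and on $\g$, to reduce the question to the corresponding one for
$H^{1,q}(M)$. The latter was treated by fibrations and spectral sequences in
\cite{CF,CFGU}, and by a vertical--horizontal decomposition of the Laplacian in
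\cite{RTW}. Recently Hasegawa, Sillari and Tomassini \cite{HST} settled it for
all invariant complex structures, so that the Theorem holds without the word
``abelian''. Their proof combines a polynomial uniformization of $(G,J)$,
H\"ormander's $L^2$-estimates and the cohomology of unipotent algebraic groups.
We do not recover their general result.

Our proof uses none of these results. We differentiate the coefficients of a
harmonic form along an invariant $(0,1)$-vector field. By Cartan's formula this
operation is nilpotent in cohomology (Lemma~\ref{nilpotent}). By induction on
the ascending series, it is also a normal operator on the space of harmonic
forms. So it vanishes there, and harmonic forms have constant coefficients
(Theorem~\ref{harmonic}). Kuranishi's recursion then stays among invariant
forms (Section~\ref{deformation}). The only substantial results quoted are the
theorems of Hodge and Kuranishi, which hold on every compact complex manifold.
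In Section~\ref{extension} we note that the argument also applies to nilpotent
complex structures.

The model for Theorem~\ref{harmonic} is the classical proof that a Killing
field annihilates harmonic forms: the Lie derivative of a harmonic form is both
harmonic and exact. Non-central invariant fields need not be Killing, and the
normality argument is what allows us to deal with them. Induction through a
central series goes back to Nomizu \cite{Nom}. The earlier works closest in
spirit, in that they deal directly with the Laplacian, are \cite{RTW} and, in
the de Rham case, Lott's \cite[Proposition~2]{Lott}. The final step, in
Section~\ref{deformation}, is that of \cite{MPPS,CFP,Rol}.

\section{Abelian complex structures}\label{abelian}

We regard the elements of $\g_\bC=\g^{1,0}\oplus\g^{0,1}$ as invariant vector
fields on $M$. That $J$ is abelian means $[\g^{0,1},\g^{0,1}]=0$, or
equivalently $[JA,B]=-[A,JB]$ for all $A,B\in\g$. Fix a basis $X_1,\dots,X_n$
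of $\g^{1,0}$, with dual $(1,0)$-forms $\omega^1,\dots,\omega^n$. Since the
fields $\bar X_j$ commute, $\dbar\bar\omega^j=0$ for all $j$.

The ascending series of $\g$ is defined by
\[
\g_0=0,\qquad \g_\ell=\{A\in\g\mid [A,\g]\subset\g_{\ell-1}\},
\]
and $\g_k=\g$ for some $k$. As $[JA,\g]=[A,\g]$, each $\g_\ell$ is
$J$-invariant. Hence $(\g_\ell)_\bC$ is spanned by the vectors $X$ and $\bar X$
with $X\in\g_\ell^{1,0}:=\g^{1,0}\cap(\g_\ell)_\bC$.

For $\bar X\in\g^{0,1}$ define
\[
N_{\bar X}:\g^{1,0}\to\g^{1,0},\qquad N_{\bar X}V=[\bar X,V]^{1,0}.
\]
This is the map induced on $\g_\bC/\g^{0,1}\cong\g^{1,0}$ by the nilpotent
endomorphism $\ad\bar X$. Therefore $N_{\bar X}^n=0$.

\section{Cohomology theory}\label{cohomology}

\subsection{Operators with constant coefficients}

Let $\g^{*(0,q)}$ be the space of invariant $(0,q)$-forms, and put
\[
E^q=\g^{*(0,q)}\ot\g^{1,0},\qquad E=\bigoplus_q E^q,\qquad
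\cA=C^\infty(M,\bC)\ot E .
\]
Then $\cA$ is the space of all smooth $(0,*)$-forms with values in $T^{1,0}M$,
and $E=1\ot E$ is the finite-dimensional subspace of invariant ones.
Endomorphisms of $E$ act on $\cA$ through the second factor. Examples are
$\varepsilon_j=\bar\omega^j\we\cdot$ and the contraction $\iota_{\bar X}$,
which act on the form part, and $N_{\bar X}$, which acts on the vector part.

For $U\in\g_\bC$ let $D_U$ differentiate the coefficients:
$D_U(f\ot e)=(Uf)\ot e$. It commutes with $\End E$, and
$[D_V,D_U]=D_{[V,U]}$. We say that an operator $P$ on $\cA$ has {\it constant
coefficients} if $P=b+\sum_i a_iD_{V_i}$ with $a_i,b\in\End E$ and
$V_i\in\g_\bC$. Such an operator preserves $E$ and satisfies
\begin{equation}\label{commutator}
[P,D_U]=\sum_i a_i\,D_{[V_i,U]} .
\end{equation}

The holomorphic structure of $T^{1,0}M$ is given by
$\dbar_{\bar X}V=[\bar X,V]^{1,0}$. Since $\dbar\bar\omega^j=0$, the Leibniz
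rule yields
\begin{equation}\label{dbar}
\dbar=\sum_{j=1}^n\varepsilon_j\,(D_{\bar X_j}+N_{\bar X_j}),
\end{equation}
so $\dbar$ has constant coefficients.

\begin{lemma}\label{nilpotent}
If $\bar X\in\g^{0,1}$ and $\alpha\in\cA$ is $\dbar$-closed, then
$D_{\bar X}^n\alpha$ is $\dbar$-exact.
\end{lemma}

\begin{proof}
Since $\g^{0,1}$ is abelian, (\ref{commutator}) and (\ref{dbar}) show that
$D_{\bar X}$ commutes with $\dbar$. From (\ref{dbar}) and
$\varepsilon_j\iota_{\bar X}+\iota_{\bar X}\varepsilon_j=\bar\omega^j(\bar X)$
we get Cartan's formula
\[
\dbar\,\iota_{\bar X}+\iota_{\bar X}\dbar=D_{\bar X}+N_{\bar X}.
\]
The left-hand side commutes with $\dbar$ and induces zero in cohomology. Hence
$N_{\bar X}$ also commutes with $\dbar$, and $D_{\bar X}=-N_{\bar X}$ in
cohomology. The lemma follows from $N_{\bar X}^n=0$.
\end{proof}

\subsection{Harmonic forms}

Fix any invariant Hermitian metric on $M$. The $L^2$-product on $\cA$ is then
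the tensor product of the $L^2$-product of functions with a Hermitian product
on $E$. An invariant vector field $U$ has divergence
$-\operatorname{tr}\ad U=0$, so integration by parts gives
\begin{equation}\label{adjoint}
D_U^*=-D_{\bar U}.
\end{equation}
In particular $\dbar^*$ has constant coefficients too. By Hodge theory, the
space of harmonic forms
\[
\cH=\ker\dbar\cap\ker\dbar^*\subset\cA
\]
is finite-dimensional, contains no non-zero $\dbar$-exact form, and its part
$\cH^q$ of degree $q$ is isomorphic to $H^q(M,\Theta_M)$.

\begin{theorem}\label{harmonic}
Every harmonic form is invariant, that is, $\cH\subset E$.
\end{theorem}

\begin{proof}
We show by induction on $\ell$ that $D_U\cH=0$ for all $U\in(\g_\ell)_\bC$. For
$\ell=k$ this says that harmonic forms have constant coefficients, which is the
theorem. The case $\ell=0$ is trivial, so assume the statement for $\ell-1$.

Let $U\in(\g_\ell)_\bC$. For every $V\in\g_\bC$ we have
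$[V,U]\in(\g_{\ell-1})_\bC$, and so $D_{[V,U]}\cH=0$. By (\ref{commutator}),
\begin{equation}\label{commute}
PD_U\alpha=D_UP\alpha
\end{equation}
for all $\alpha\in\cH$ and all $P$ with constant coefficients. Taking $P=\dbar$
and $P=\dbar^*$, we see that $D_U$ preserves $\cH$.

Now let $X\in\g_\ell^{1,0}$. Both $D_{\bar X}$ and $D_X$ preserve $\cH$, and
they commute on $\cH$ by (\ref{commute}). In view of (\ref{adjoint}),
$D_{\bar X}|_\cH$ is a normal operator, with adjoint $-D_X|_\cH$. It is also
nilpotent: for $\alpha\in\cH$ the form $D_{\bar X}^n\alpha$ is harmonic, and it
is exact by Lemma~\ref{nilpotent}, so it is zero. A normal operator on a
finite-dimensional Hermitian space is diagonalizable, so a nilpotent one
vanishes. Thus $D_{\bar X}|_\cH=0$ and, taking adjoints, $D_X|_\cH=0$. Since
the vectors $X$ and $\bar X$ span $(\g_\ell)_\bC$, the induction is complete.
\end{proof}

Although it is not needed below, we also obtain \cite[Theorem~1]{CFP}.

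\begin{corollary}
The inclusion $E\subset\cA$ induces isomorphisms
$H^q(E,\dbar)\cong H^q(M,\Theta_M)$ for all $q$.
\end{corollary}

\begin{proof}
The operators $\dbar$ and $\dbar^*$ restrict to mutually adjoint endomorphisms
of $E$. By linear algebra, $H^q(E,\dbar)\cong E\cap\cH^q=\cH^q$.
\end{proof}

\section{Deformation theory}\label{deformation}

We first recall Kuranishi's construction on an arbitrary compact Hermitian
complex manifold $M$. Let $\triangle=\dbar\,\dbar^*+\dbar^*\dbar$, and let
$\cG$ be the Green operator, which is zero on $\cH=\ker\triangle$ and inverts
$\triangle$ on $\cH^\perp$. The Schouten--Nijenhuis bracket of vector-valued
$(0,1)$-forms is given by
\begin{equation}\label{bracket}
\begin{split}
\{\bar\omega\ot V,\bar\eta\ot W\}={}&\bar\omega\we\iota_Vd\bar\eta\ot W
+\bar\eta\we\iota_Wd\bar\omega\ot V\\
&+\bar\omega\we\bar\eta\ot[V,W].
\end{split}
\end{equation}
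For $\mu\in\cH^1$ set
\begin{equation}\label{recursion}
\phi_1=\mu,\qquad
\phi_r=-\frac12\sum_{s=1}^{r-1}\dbar^*\cG\{\phi_s,\phi_{r-s}\}\quad(r\geq2).
\end{equation}

\begin{kuranishi}[{\cite{Ku1,Ku2}, see also \cite[Chapter~4]{MK}}]
There is $\epsilon>0$ such that, for $\mu\in\cH^1$ with $\|\mu\|<\epsilon$, the
series $\sum_r\phi_r$ converges uniformly to a smooth form $\Phi(\mu)$, and the
following holds. For each $\mu$ in the analytic set
\[
\mathrm{Kur}=\bigl\{\mu\in\cH^1 :\ \|\mu\|<\epsilon,\ \
\{\Phi(\mu),\Phi(\mu)\}\perp\cH^2\bigr\},
\]
the vectors $\bar Y+\Phi(\mu)(\bar Y)$, $\bar Y\in T^{0,1}M$, are the
$(0,1)$-vectors of a complex structure $J_\mu$, and
$(J_\mu)_{\mu\in\mathrm{Kur}}$ is a locally complete family of deformations of
$M$.
\end{kuranishi}

The Theorem of the Introduction is now a consequence of the following
statement, which contains \cite[Theorem~3]{CFP}.

\begin{theorem}\label{main}
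Let $M=\Gamma\bs G$ be a nilmanifold with an abelian invariant complex
structure and any invariant Hermitian metric. Then $J_\mu$ is invariant for
every $\mu\in\mathrm{Kur}$.
\end{theorem}

\begin{proof}
The operators $\dbar$ and $\dbar^*$ preserve $E$, so $\triangle$ restricts to a
self-adjoint endomorphism of $E$. Hence $E$ has a basis of eigenvectors of
$\triangle$. These are also eigenvectors of $\cG$, so $\cG$ preserves $E$. By
(\ref{bracket}), $\{E^1,E^1\}\subset E^2$.

Theorem~\ref{harmonic} gives $\phi_1\in E^1$, and then (\ref{recursion}) gives
$\phi_r\in E^1$ for all $r$. As $E^1$ is finite-dimensional, it contains the
limit $\Phi(\mu)$. The $(0,1)$-bundle of $J_\mu$ is therefore spanned by the
invariant fields $\bar X_j+\Phi(\mu)(\bar X_j)$, which means that $J_\mu$ is
invariant.
\end{proof}

\section{Nilpotent complex structures}\label{extension}

An invariant complex structure is nilpotent in the sense of \cite{CFGU} if
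there are $J$-invariant subspaces $0=\g_0\subset\dots\subset\g_k=\g$ with
$[\g_\ell,\g]\subset\g_{\ell-1}$. These need not be rational with respect to
$\Gamma$. The conclusions below are known \cite{CFGU,RTW,Rol,HST}, but our
method reaches them with little extra work.

\begin{proposition}
Theorems \ref{harmonic} and \ref{main} hold for nilpotent complex structures.
\end{proposition}

\begin{proof}
In place of (\ref{dbar}) we have $\dbar=\sum_j\varepsilon_jD_{\bar X_j}+\delta$,
where $\delta\in\End E$ is the Chevalley--Eilenberg differential of $\g^{0,1}$
with values in $\g_\bC/\g^{0,1}$. So $\dbar$ and $\dbar^*$ still have constant
coefficients. Both proofs go through unchanged once we replace
Lemma~\ref{nilpotent} by the following claim: there is $m$ such that, if
$D=D_{\bar X}$ preserves $\cH$, then $D^m\alpha$ is exact for all
$\alpha\in\cH$.

Put $L=\dbar\,\iota_{\bar X}+\iota_{\bar X}\dbar$. Then $L=D+N$, where
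$N=\delta\iota_{\bar X}+\iota_{\bar X}\delta\in\End E$. By Cartan's formula for
Lie algebra cochains, $N$ is the natural action of $\bar X$ on
$E=\bigwedge(\g^{0,1})^*\ot(\g_\bC/\g^{0,1})$. This action is induced by
$\ad\bar X$, so $N^m=0$ for some $m$. Since $D$ commutes with $N$, it commutes
with $L$. Expanding $(D-L)^m=0$ gives
\[
D^m\alpha=\sum_{i=1}^m(-1)^{i+1}\binom{m}{i}L^iD^{m-i}\alpha .
\]
Each $D^{m-i}\alpha$ is harmonic, hence closed, and $L$ maps closed forms to
exact ones. So $D^m\alpha$ is exact.
\end{proof}

\end{document}
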